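\documentclass[aps,prd,superscriptaddress]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Ham}{\mathcal{H}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Finite-Amplitude Stability of Lorentz-Violating Vacua in Gauge-Invariant Nonlinear Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a Lorentz-violating vacuum of Pleba\'nski nonlinear electrodynamics has the lowest energy among all configurations, of any amplitude and spatial profile, that obey the Gauss constraints and carry the same fluxes. For an arbitrary potential $\hat V(P,Q)$, this happens if and only if a single pointwise inequality holds. The test used so far, a Hamiltonian bounded from below with a positive-semidefinite Hessian, is necessary but not sufficient. We solve the inequality for the three models of Pl\'acido-Flores, Linares, L\'opez and Escobar. The rational and exponential vacua are stable throughout their parameter regions, even where they are not absolute minima of the energy density. The logarithmic vacuum is stable if and only if $\lambda\ge\lambda_c\simeq16.62$, whereas the Hessian test gives $\lambda>8$. We also extend the obstruction to vacua with $\vec H=0$ to all orders and to both invariants, and construct a parity-invariant polynomial theory whose ground state has a purely electric field strength. These results concern the energy; well-posedness of the time evolution is not claimed.
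\end{abstract}

\maketitle

\section{Introduction}

Spontaneous symmetry breaking is one of the main ways in which the Lorentz-violating coefficients of the Standard-Model Extension could arise from a covariant theory \cite{KS,CK}. Any such mechanism needs a vacuum that is stable. This is a delicate requirement, because the fields that acquire expectation values obey constraints. In bumblebee models, for instance, a minimum of the potential does not prevent the Hamiltonian from being unbounded below \cite{Bluhm,Bailey}.

Nonlinear electrodynamics allows Lorentz symmetry to be broken by a field strength, so that gauge invariance is kept \cite{AU}. Using the first-order formulation of Pleba\'nski \cite{Pleb}, Escobar and Potting derived an effective Hamiltonian for these theories and showed that it can be bounded below and have minima at nonzero field \cite{EP}. Pl\'acido-Flores, Linares, L\'opez and Escobar then studied rational, logarithmic and exponential potentials $\hat V(P)$ \cite{PLLE}. They found the parameter regions in which a bounded Hamiltonian coexists with a magnetic vacuum whose Hessian is positive semidefinite, and they excluded electric vacua with $\hat V_{PP}>0$. Later work showed that the constitutive map loses rank at these vacua \cite{EL} and that the magnetic ones lie beyond an earlier turning point of that map \cite{EML}. The same vacua have been used in studies of the Casimir effect \cite{ELM} and of black holes \cite{EML}.

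In these works, stability is decided by the boundedness and the Hessian of the energy density. This leaves a basic question open. The vacuum is often only a local minimum, lying above the state of zero field, and the Hamiltonian has no gradient terms that would penalize domain walls. An arbitrarily small region of a different phase might then lower the energy. On the other hand, the Gauss constraints do not allow the flux of the vacuum to be removed from that region without being placed elsewhere.

Our purpose is to settle this competition exactly. We obtain a necessary and sufficient condition, valid for every $\hat V(P,Q)$, for a vacuum to minimize the total energy at fixed flux. For $\hat V(P)$ it reduces to an inequality in one variable, from which we derive a general existence result for stable magnetic vacua. In the rational and exponential models, the Hessian result of Ref.~\cite{PLLE} becomes a positive-energy theorem for perturbations of any size. In the logarithmic model, the vacua with $8<\lambda<\lambda_c$ turn out to be unstable.

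The tools have well-known precedents. Adding conserved quantities to the energy is the energy--Casimir method \cite{Holm}, and layered magnetic phases are familiar as Condon domains \cite{Condon}. For a continuous single-valued energy of two divergence-free fields in three dimensions, stability under the constraints is known to reduce to convexity \cite{Tartar,FM,KV}. In the present problem the energy is a multivalued function of $(\vec D,\vec B)$, its domain may be restricted, and the vacuum lies at the edge of a branch. We therefore give a direct proof, in which Lorentz invariance takes the place of regularity assumptions. The branch structure also matters in the applications: the Lagrange multiplier that establishes stability is the magnetic intensity at the \emph{other} turning point of the constitutive map.

The paper proceeds as follows. Section~\ref{sec:Pleb} fixes the notation. The stability criterion is derived in Sec.~\ref{sec:Ham}. Section~\ref{sec:Models} applies it to explicit models and discusses electric vacua and time evolution. We conclude in Sec.~\ref{sec:Concl}.

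\section{The Pleba\'nski first-order formulation and its constraints}
\label{sec:Pleb}

We use the conventions of Refs.~\cite{EP,PLLE}. The Lagrangian is $\hat{\mathcal L}=-P^{\mu\nu}\partial_\mu A_\nu-\hat V(P,Q)$, where the antisymmetric tensor $P^{\mu\nu}$ has components $\vec D$ and $\vec H$. With $h=\vec H\cdot\vec H$ and $d=\vec D\cdot\vec D$, its invariants are
\begin{equation}
P=\tfrac12(h-d),\qquad Q=-\vec D\cdot\vec H .
\end{equation}
Unless more is stated, $\hat V$ is only assumed to be continuously differentiable on an open subset of the $(P,Q)$ plane. A \emph{state} is a pair $X=(\vec D,\vec H)$ whose invariants lie in that subset. The constitutive relations are
\begin{equation}
\vec E=-\hat V_P\vec D-\hat V_Q\vec H,\qquad
\vec B=\hat V_Q\vec D-\hat V_P\vec H ,
\label{const}
\end{equation}
and the field equations are
\begin{equation}
\partial_t\vec D=\nabla\times\vec H,\qquad
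\partial_t\vec B=-\nabla\times\vec E,\qquad
\nabla\cdot\vec D=\nabla\cdot\vec B=0 .
\label{maxwell}
\end{equation}
The Dirac analysis of Ref.~\cite{EP} leaves the fields $\vec D$ and $\vec H$, subject to the two Gauss constraints, with the effective Hamiltonian density
\begin{equation}
\Ham=\hat V-Q\hat V_Q-h\hat V_P .
\label{Heff}
\end{equation}
At fixed $(P,Q)$, the variable $h$ takes every value $h\ge P+\sqrt{P^2+Q^2}$, and $\Ham$ is linear in it. Boundedness from below therefore requires $\hat V_P\le0$ everywhere.

\section{Hamiltonian structure at fixed flux}
\label{sec:Ham}

\subsection{Vacua and admissible perturbations}

A \emph{vacuum} is a state $X_0\neq0$ at which $\Ham$ has a local minimum $\Ham_0$. If $\vec D\times\vec H\neq0$, then $h$ can be varied in both directions at fixed $(P,Q)$, so a minimum requires $\hat V_P=0$. Since $\vec D\times\vec B=-\hat V_P\,\vec D\times\vec H$, every vacuum has $\vec D_0\times\vec B_0=0$. We choose axes such that
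\begin{equation}
\vec D_0=D_0\hat z,\qquad \vec B_0=B_0\hat z,\qquad H_{0x}=0 .
\end{equation}

A \emph{configuration} is a measurable, spatially periodic field of states, of any period, for which $\vec D$, $\vec B$ and $\Ham$ are integrable over a cell and the Gauss constraints hold as distributions. Discontinuities are allowed, since they cost no energy. We write $\avg{\cdot}$ for the average over a cell. By Eq.~(\ref{maxwell}) the fluxes $\avg{\vec D}$ and $\avg{\vec B}$ are conserved, and the \emph{sector} of the vacuum consists of the configurations with
\begin{equation}
\avg{\vec D}=\vec D_0,\qquad \avg{\vec B}=\vec B_0 .
\label{sector}
\end{equation}
Every compactly supported perturbation in infinite space belongs to this sector once it is placed in a large cell, because a compactly supported divergence-free field has zero integral. We call the vacuum \emph{stable} if $\avg{\Ham}\ge\Ham_0$ throughout its sector.

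\subsection{Necessary and sufficient condition for stability}
\label{sec:criterion}

Our main result is that, \emph{for any vacuum of any potential $\hat V(P,Q)$, the following statements are equivalent:}
\begin{enumerate}
\item[(i)] \emph{The vacuum is stable.}
\item[(ii)] \emph{For some $\delta>0$, all configurations in its sector with $\avg{|X-X_0|^2}<\delta$ have $\avg{\Ham}\ge\Ham_0$.}
\item[(iii)] \emph{There are real constants $a$ and $b$ such that every state satisfies}
\begin{equation}
\Ham-|a\vec D+b\vec B|\;\ge\;\Ham_0-aD_0-bB_0 .
\label{criterion}
\end{equation}
\end{enumerate}

If (iii) holds, then $\Ham-\Ham_0\ge a(D_z-D_0)+b(B_z-B_0)$ at every point. The right-hand side averages to zero by Eq.~(\ref{sector}), which gives (i). Clearly (i) implies (ii). It remains to derive (iii) from (ii).

Call a state \emph{planar} if $D_x=H_x=0$, in which case also $B_x=0$. The vacuum is planar. A field that depends only on $x$ and takes planar values satisfies both Gauss constraints identically. Let $C\subset\mathbb R^3$ be the convex hull of the points $(D_z,B_z,\Ham)$ of all planar states, and let $K$ be its projection on the first two coordinates.

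A point of $C$ is a weighted average over finitely many planar states. Replace each of them by an equal mixture of itself and its rotation through $\pi$ about $\hat z$, and stack the resulting states in layers normal to $\hat x$, with thicknesses proportional to their weights. This is a configuration whose transverse fluxes vanish and whose averages $(\avg{D_z},\avg{B_z},\avg{\Ham})$ are the given point.

Put $\phi_0=(D_0,B_0)$, and suppose that $(\phi_0,\rho)\in C$ with $\rho<\Ham_0$. Fill a fraction $\tau$ of the cell with the corresponding stack and the rest with the vacuum. The result lies in the sector (\ref{sector}) and has
\begin{equation}
\avg{\Ham}=\Ham_0-\tau(\Ham_0-\rho),\qquad \avg{|X-X_0|^2}=O(\tau),
\end{equation}
which contradicts (ii) for small $\tau$. Hence the convex function $e(\phi)=\inf\{\rho:(\phi,\rho)\in C\}$, defined on $K$, satisfies $e(\phi_0)=\Ham_0$.

Next we show that $\phi_0$ lies in the relative interior of $K$. The map $X\to-X$ preserves $(P,Q)$ and reverses $\vec D$ and $\vec B$. Thus $K=-K$, and the origin is in the relative interior. Now boost the vacuum along $\hat x$ with rapidities $\pm\zeta\neq0$. The two resulting states are planar, have the same invariants as $X_0$, and have mean $X_0\cosh\zeta$. By Eq.~(\ref{const}), $\phi_0\cosh\zeta\in K$. Therefore $\phi_0$ is a convex combination, with positive weights, of a relative interior point and another point of $K$. It is then itself in the relative interior (Theorem 6.1 of Ref.~\cite{Rock}).

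A convex function that is finite at a relative interior point of its domain has a supporting affine function there (Theorems 7.2 and 23.4 of Ref.~\cite{Rock}). So there are $a$ and $b$ such that
\begin{equation}
\Ham-aD_z-bB_z\ge\Ham_0-aD_0-bB_0
\label{support}
\end{equation}
for all planar states. For an arbitrary state, $a\vec D+b\vec B$ lies in the span of $\vec D$ and $\vec H$. A rotation therefore makes the state planar and points this vector along $+\hat z$. Equation~(\ref{support}) then becomes Eq.~(\ref{criterion}), and the proof is complete.

Equation~(\ref{criterion}) implies that $\Ham$ is bounded below, so the test of Refs.~\cite{EP,PLLE} is necessary for stability. An absolute minimum of $\Ham$ is stable, with $a=b=0$. We shall see that neither statement has a converse. The equivalence of (i) and (ii) shows that there is no metastability in the mean-square sense: a vacuum that violates the criterion has states of lower energy arbitrarily close to it.

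The energy-lowering perturbation can also be localized, under a mild extra condition. Suppose that the values of $(\vec D,\vec B)$ in the vacuum and in the layers lie in an open convex set $U\subset\mathbb R^6$. Suppose also that, on $U$, a solution $\vec H$ of Eq.~(\ref{const}) can be chosen as a Borel function with $\vec H$ and $\Ham$ locally bounded. Give the stack period one. The deviation of $\vec D$ or $\vec B$ from the vacuum is a field $\vec v(x)$ with zero mean and $v_x=0$. It is the curl of the bounded potential $\vec{\mathcal A}(x)=(0,\int_0^x v_z,-\int_0^x v_y)$. Let $0\le\chi\le1$ be a smooth cutoff that equals one on the unit cube and vanishes outside a thin shell around it. For integer $n$, define
\begin{equation}
\vec v_n=\nabla\times\big[n^{-1}\chi\,\vec{\mathcal A}(nx)\big]=\chi\,\vec v(nx)+O(1/n).
\label{cutoff}
\end{equation}
These perturbations are divergence free and compactly supported. For large $n$, the perturbed values of $(\vec D,\vec B)$ lie in a compact subset of $U$ that does not depend on $\chi$. Use the stack in the cube, the Borel choice of $\vec H$ in the shell, and the vacuum outside. The cube changes the energy by $\rho-\Ham_0<0$, while the shell contributes at most a constant times its volume. For a thin enough shell the total is negative. Rescaling the coordinates preserves this sign, so the support can be made arbitrarily small or arbitrarily large.

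\subsection{Single-invariant potentials}
\label{sec:single}

Let $\hat V=\hat V(P)$ be twice continuously differentiable on an interval that contains $[0,\infty)$, and write $u=-\hat V_P$. Then $\vec B=u\vec H$ and $\Ham=\hat V+hu$. For $P\ge0$ we introduce
\begin{equation}
r=\sqrt{2P},\qquad \beta(r)=r\,u,\qquad \varepsilon(r)=\hat V+r^2u .
\end{equation}
When $\vec D=0$, these are the magnetic intensity, the induction and the energy density. They satisfy
\begin{equation}
\varepsilon'=r\beta',\qquad \beta'=u+2Pu_P=-S_m,\qquad \Ham=\varepsilon(r)+ud,
\label{basic}
\end{equation}
where $S_m=\hat V_P+2P\hat V_{PP}$ is the quantity whose vanishing selects the magnetic vacua in Ref.~\cite{PLLE}.

Consider a magnetic vacuum, $\vec D_0=0$ and $\vec H_0=r_0\hat z$. Stability requires $u\ge0$ everywhere, so $B_0\ge0$. The map $\vec D\to-\vec D$ leaves $\Ham$ and $\vec B$ unchanged. Averaging Eq.~(\ref{support}) over this map removes $a$, and we may then replace $b$ by $|b|$. The left-hand side of Eq.~(\ref{criterion}) becomes $\hat V+u(h-b\sqrt h)$. Its minimum over $h\ge\max(0,2P)$ at fixed $P$ is
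\begin{equation}
\Phi_b(P)=
\begin{cases}
\hat V(P)-\tfrac14b^2u(P), & P\le b^2/8,\\[0.5ex]
\psi_b(r):=\varepsilon(r)-b\beta(r), & P\ge b^2/8 .
\end{cases}
\label{Phi}
\end{equation}
Therefore \emph{a magnetic vacuum is stable if and only if $u\ge0$ everywhere and, for some $b\ge0$,}
\begin{equation}
\Phi_b(P)\ge\psi_b(r_0)\qquad\text{for all }P .
\label{oneD}
\end{equation}
The first line of Eq.~(\ref{Phi}) involves the potential at $P<0$, which the Hessian at the vacuum cannot detect.

The choice of $b$ is guided by the identity
\begin{equation}
\psi_b'(r)=(r-b)\,\beta'(r).
\label{psi}
\end{equation}
For a regular background the multiplier would be the magnetic intensity, $b=r_0$. That choice fails here, because $\beta'$ changes sign at $r_0$ and $\psi_{r_0}$ has an inflection there. The choice $b=0$ fails whenever the vacuum lies above the state of zero field. We instead place $b$ at the first turning point of $\beta$.

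Assume that $\hat V$ is analytic, that $u\ge0$ and $u(0)>0$, and that $\beta'$ is negative somewhere and positive for large $r$. Let $r_1$ be the first point where $\beta'$ changes sign, and set $b=r_1$. \emph{If}
\begin{equation}
\Phi_b(P)\ge\Phi_b(b^2/8)\qquad\text{for all }P\le b^2/8,
\label{E}
\end{equation}
\emph{then the theory has a stable magnetic vacuum.}

Indeed, by Eq.~(\ref{psi}), $\psi_b$ decreases on $[0,r_1]$, continues to decrease just beyond $r_1$, and increases for large $r$. It therefore attains its minimum at some $r_0>r_1$. At that point $\psi_b'$ changes sign from negative to positive, and so do $\beta'$ and $\varepsilon'$. By Eq.~(\ref{basic}), the state $(0,r_0\hat z)$ is a local minimum of $\Ham$. Finally, Eq.~(\ref{E}) gives $\Phi_b(P)\ge\psi_b(b/2)>\psi_b(r_0)$ for $P\le b^2/8$, so Eq.~(\ref{oneD}) holds.

Since $\Phi_b'=-(u+\frac14b^2u_P)$ for $P\le b^2/8$, a sufficient condition for Eq.~(\ref{E}) is
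\begin{equation}
u+\tfrac14r_1^2\,u_P\ge0\qquad\text{for all }P\le r_1^2/8 .
\label{Esuff}
\end{equation}

\subsection{Quadratic lower bound on the energy}
\label{sec:coercive}

Keep the assumptions leading to Eq.~(\ref{E}), together with that inequality. Suppose further that $\hat V$ is defined for all $P$, that $u>0$, and that $\beta'$ has exactly two zeros $r_1<r_0$, both simple. Suppose finally that
\begin{equation}
\Ham-b|\vec B|\ge c_1(h+d)-c_2
\label{growth}
\end{equation}
for some constants $c_1>0$ and $c_2$. Define
\begin{equation}
G(X)=\Ham-\Ham_0-b(B_z-B_0),\qquad b=r_1 .
\end{equation}
We have $G\ge\Phi_b(P)-\psi_b(r_0)$, which is positive unless $r=r_0$. For $P>0$, with $\vartheta$ the angle between $\vec H$ and $\hat z$, Eq.~(\ref{basic}) and $h=r^2+d$ give the exact decomposition
\begin{equation}
G=\psi_b(r)-\psi_b(r_0)+ud\left(1-\frac{b}{\sqrt h+r}\right)+bu\sqrt h\,(1-\cos\vartheta).
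\label{decomp}
\end{equation}
Since $b<r_0$, it follows that $G$ vanishes only at $X_0$.

Moreover, $\psi_b''(r_0)=(r_0-b)\beta''(r_0)>0$. Near $X_0$, Eq.~(\ref{decomp}) thus bounds $G$ below by a positive multiple of $(r-r_0)^2+d+(1-\cos\vartheta)$. This controls $|X-X_0|^2$, because
\[
|\vec H-\vec H_0|^2=(\sqrt h-r_0)^2+2r_0\sqrt h\,(1-\cos\vartheta),\qquad |\sqrt h-r|\le\sqrt d .
\]
The ratio $G/|X-X_0|^2$ is therefore bounded away from zero near $X_0$. The same is true at large fields by Eq.~(\ref{growth}), and on the remaining compact set by continuity. Hence $G\ge c|X-X_0|^2$ for all states, with some $c>0$. Averaging, we find that \emph{every configuration in the sector of the vacuum satisfies}
\begin{equation}
\avg{\Ham}-\Ham_0\;\ge\;c\,\big\langle|\vec D|^2+|\vec H-\vec H_0|^2\big\rangle .
\label{PET}
\end{equation}
There is no restriction on the amplitude. The bound also covers the two rotational zero modes of the Hessian of $\Ham$, since tilting the field while keeping its flux fixed costs energy.

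\section{Explicit models: finite-amplitude stability and electric vacua}
\label{sec:Models}

\subsection{Rational asymmetric model}

The first model of Ref.~\cite{PLLE}, and the region in which it passes the Hessian test, are
\begin{equation}
\hat V=-P+\frac{\lambda P^3}{1+\eta P^2},\qquad
\frac98\lambda\le\eta<\frac{25+5\sqrt5}{16}\,\lambda .
\label{rat}
\end{equation}
We choose units with $\eta=1$ and write $\kappa=\lambda/\eta\le8/9$ and $s=P^2$. Then
\begin{equation}
u=1-\kappa\frac{s(3+s)}{(1+s)^2},\qquad
u_P=-2\kappa P\frac{3-s}{(1+s)^3},\qquad
\beta'=1-\kappa k(s),\qquad k(s)=\frac{s(15+s^2)}{(1+s)^3}.
\end{equation}
In particular, $0\le1-9\kappa/8\le u\le1$.

The derivative of $k$ has the sign of $s^2-10s+5$. Thus $k$ rises from zero to its maximum $(25+5\sqrt5)/16$ at $s=5-2\sqrt5$, decreases until $s=5+2\sqrt5$, and then increases toward $1$. In the region (\ref{rat}), the value $1/\kappa$ lies strictly between $1$ and this maximum. So $\beta'$ has exactly two zeros, both simple. The first has $P_1^2<5-2\sqrt5<1$, and the second is the vacuum.

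We verify Eq.~(\ref{E}) with $b^2=2P_1$. For $0\le P\le P_1/4$, the bounds $u\ge1-3\kappa P^2$ and $u_P\ge-6\kappa P$ give
\begin{equation}
u+\tfrac14b^2u_P\ge1-\tfrac{15}{16}\kappa P_1^2>0 ,
\end{equation}
so $\Phi_b$ decreases on this interval. For $P\le0$ we have $\hat V\ge0$ and $u\le1$, and therefore $\Phi_b(P)\ge-b^2/4=\Phi_b(0)$. Equation~(\ref{E}) follows, and \emph{the vacuum is stable in the whole region} (\ref{rat}).

To check Eq.~(\ref{growth}), note that $\hat V=-(1-\kappa)P+O(1)$ and $Pu=(1-\kappa)P+O(1)$, uniformly in $P$. For $\kappa<8/9$ this gives
\begin{equation}
\Ham=(1-\kappa)|P|+u\min(h,d)+O(1)\ge\tfrac12\left(1-\tfrac98\kappa\right)(h+d)-\text{const}.
\end{equation}
Since $|\vec B|\le\sqrt h$, Eq.~(\ref{growth}) holds, and so does the bound (\ref{PET}). The endpoint $\kappa=8/9$ is exceptional. There the vacuum has $s=3$ and $u=0$, so its boosts all have $\vec B=0$ and the same energy.

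\subsection{Logarithmic model}

The second model is
\begin{equation}
\hat V=-P-\frac\lambda\eta\ln(1+\eta P),\qquad \eta>0,\quad\lambda>8 .
\end{equation}
In terms of $s=1+\eta P>0$,
\begin{equation}
u=1+\frac\lambda s,\qquad
\beta'=1-\lambda\frac{s-2}{s^2},\qquad
\eta\,\varepsilon=(s-1)\left(1+\frac{2\lambda}{s}\right)-\lambda\ln s .
\end{equation}
The vacuum is the root $s_0>4$ of $\lambda=s_0^2/(s_0-2)$, and $s_0$ increases with $\lambda$.

For any $b>0$, the first line of Eq.~(\ref{Phi}) contains the term $-b^2\lambda/(4s)$. It dominates the logarithm as $s\to0$, so $\Phi_b$ is unbounded below. Only $b=0$ remains, and the vacuum is stable exactly when it is an absolute minimum of $\Ham$. For $P\le0$ we have $\Ham\ge\hat V\ge0$. For $P\ge0$ we have $\Ham\ge\varepsilon\ge\min(0,\Ham_0)$. The condition is therefore $\Ham_0\le0$.

Eliminating $\lambda$ in favor of $s_0$ inside the bracket gives
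\begin{equation}
\Ham_0=\frac\lambda\eta\left[3-\frac5{s_0}+\frac2{s_0^2}-\ln s_0\right].
\end{equation}
The derivative of the bracket is $-(s_0-1)(s_0-4)/s_0^3<0$. The bracket is positive at $s_0=4$ and has a single zero $s_c>4$, which lies between $14.29$ and $14.30$. Hence \emph{the vacuum is stable if and only if}
\begin{equation}
\lambda\ge\lambda_c=\frac{s_c^2}{s_c-2}\simeq16.62,\qquad\text{where}\quad
\ln s_c=3-\frac5{s_c}+\frac2{s_c^2}.
\label{lc}
\end{equation}

The instability for $8<\lambda<\lambda_c$ can be displayed explicitly. For small $\sigma>0$, consider the two states
\begin{equation}
\vec H=\sqrt{\sigma/\eta}\;\hat z,\qquad \vec D=\pm\sqrt{(2-\sigma)/\eta}\;\hat z .
\end{equation}
Both have $s=\sigma$, and therefore
\begin{equation}
B_z=\sqrt{\frac\sigma\eta}\left(1+\frac\lambda\sigma\right),\qquad
\Ham=\frac{1+\lambda-\lambda\ln\sigma}{\eta}.
\end{equation}
Let each occupy a fraction $B_0/(2B_z)$ of the cell, with zero field elsewhere. This layered configuration has the fluxes of the vacuum, and its mean energy is $O(\sqrt\sigma\,|\ln\sigma|)$. For small $\sigma$ this is below $\Ham_0>0$. The magnetic flux is carried almost at no cost by thin layers with a strong displacement field. Such layers are essential: since $\psi_{r_1}$ has its absolute minimum at $r_0$, no configuration in the sector with $\vec D=0$ lowers the energy.

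The localization argument of Sec.~\ref{sec:criterion} applies with $U=\{d<2/\eta\}$. On this set $1\le u\le1+\lambda/(1-\eta d/2)$, so the equation $\sqrt h\,u=|\vec B|$ always has a solution. Its smallest solution is a Borel function with $\sqrt h\le|\vec B|$ and locally bounded energy. Thus, for $8<\lambda<\lambda_c$, a bounded perturbation supported in an arbitrarily small ball lowers the energy of the vacuum.

\subsection{Exponential model}

The third model is
\begin{equation}
\hat V=-P-\frac\lambda\eta\left(1-e^{-\eta P}\right),\qquad \eta>0,\quad\lambda>\tfrac12e^{3/2}.
\label{exp}
\end{equation}
Here $u=1+\lambda e^{-\eta P}$, and with $s=\eta r^2$ we have $\beta'=1-\lambda(s-1)e^{-s/2}$. The function $(s-1)e^{-s/2}$ has a single maximum, equal to $2e^{-3/2}$, at $s=3$. So $\beta'$ has exactly two simple zeros, and $\eta r_1^2<3<\eta r_0^2$. With $b=r_1$,
\begin{equation}
u+\tfrac14b^2u_P=1+\lambda e^{-\eta P}\left(1-\tfrac14\eta b^2\right)>0 ,
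\end{equation}
which is Eq.~(\ref{Esuff}). Furthermore,
\begin{equation}
\Ham-b|\vec B|=\frac{h+d}2-b\sqrt h-\frac\lambda\eta
+\lambda e^{-\eta P}\left[\Big(\sqrt h-\frac b2\Big)^2+\frac1\eta-\frac{b^2}4\right].
\end{equation}
The bracket is positive, so Eq.~(\ref{growth}) holds. Therefore \emph{the vacuum is stable, and obeys the bound} (\ref{PET}), \emph{in the whole region} (\ref{exp}).

In both the rational and the exponential model, the two zeros of $\beta'$ merge at the symmetry-breaking threshold. Near that threshold, $\Ham_0$ approaches $\int_0^{r_1}r\beta'\,dr>0$. These vacua lie above the state of zero field, and they owe their stability to flux conservation. Table~\ref{tab} compares the results with those of the Hessian test.

\begin{table*}[h]
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|c|c|c|c|}
\hline
Model & Boundedness and Hessian test \cite{PLLE} & Stability at any amplitude & Multiplier\\
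\hline
Rational & $\frac98\lambda\le\eta<\frac{25+5\sqrt5}{16}\lambda$ & whole region; Eq.~(\ref{PET}) if $\eta>\frac98\lambda$ & $b=r_1$\\
\hline
Logarithmic & $\lambda>8,\ \eta>0$ & if and only if $\lambda\ge\lambda_c\simeq16.62$ & $b=0$\\
\hline
Exponential & $\lambda>\frac12e^{3/2},\ \eta>0$ & whole region, with Eq.~(\ref{PET}) & $b=r_1$\\
\hline
\end{tabular}
\caption{Exact stability regions of the magnetic vacua in the three single-invariant models.}
\label{tab}
\end{table*}

\subsection{No-go result for the electric branch to all orders}

The electric branch consists of the states with $\vec H=0$ and $\vec D\neq0$. It was excluded in Refs.~\cite{PLLE,EL} for single-invariant potentials with $\hat V_{PP}>0$ at the stationary point, and the general case was left open in Ref.~\cite{EP}. Both restrictions can be removed.

Suppose that such a state, with $P_0=-d_0/2$, is a local minimum of $\Ham$ for some $\hat V(P,Q)$. Put $g(P)=\hat V(P,0)-\hat V(P_0,0)$. On nearby states with $\vec H\perp\vec D$, the variables $P$ and $h$ are independent and $Q=0$. Equation~(\ref{Heff}) then gives, for some $\delta>0$,
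\begin{equation}
g(P)-h\,g'(P)\ge0\qquad\text{for }0\le h\le\delta,\quad|P-P_0|\le\delta .
\end{equation}
Setting $h=0$ shows that $g\ge0$. Setting $h=\delta$ shows that $e^{-P/\delta}g$ is nonincreasing. As $g(P_0)=0$, it follows that $g=0$ on $[P_0,P_0+\delta]$.

Hence \emph{no potential has a vacuum with $\vec H=0$ at an isolated value of $|\vec D|$.} If $\hat V(P,0)$ is analytic on an interval containing $P_0$ and $0$, it must be constant there, which is incompatible with a Maxwell limit.

\subsection{A two-invariant model with an electric ground state}

The preceding result restricts $\vec H$, but it does not force the field strength to be magnetic. For $-1\le\theta\le1$, consider
\begin{equation}
\hat V=-P+f(Q),\qquad
f=\tfrac12Q^2-2\big[(Q^2-1)^3+1\big]+\tfrac18(\theta-1)(6Q^2-Q^4).
\label{twoinv}
\end{equation}
This polynomial is parity invariant and reduces to Maxwell theory at weak fields. It satisfies $f'(1)=\theta$. Equation~(\ref{Heff}) gives $\Ham=\frac12(h+d)+f-Qf'$. With $q=|Q|$, this can be rearranged as
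\begin{equation}
\Ham=-\frac{9+3\theta}8+\frac12\min_\pm|\vec D\pm\vec H|^2
+(q-1)^2\left\{(q+1)^2\left[10q^2+2+\tfrac38(\theta-1)\right]-\tfrac12\right\}.
\end{equation}
The expression in braces is at least $3/4$. The absolute minima are therefore the two spheres $|\vec D|=1$, $\vec H=\pm\vec D$, and the Hessian is positive definite in the directions normal to them. These vacua are stable, with $a=b=0$. By Eq.~(\ref{const}), their field strength is
\begin{equation}
\vec E=(1+\theta)\vec D,\qquad \vec B=\pm(1-\theta)\vec D .
\end{equation}

For $\theta=1$, \emph{the ground state has $\vec B=0$ and $\vec E\neq0$.} As $\theta$ varies, $|\vec B|/|\vec E|$ takes every value from zero to infinity. The rescaling $\hat V\to\ell^2\hat V(P/\ell^2,Q/\ell^2)$ multiplies all fields by $\ell$. So every nonzero pair of parallel fields $(\vec E,\vec B)$, and hence every non-null field strength up to a Lorentz transformation, is the ground-state field of one of these theories.

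Absolute minima with $\vec D$ and $\vec H$ both nonzero were already found in Ref.~\cite{EP}. They have $\hat V_P=0$, which the arXiv version of that work gives as a general property of mixed stationary points. That conclusion requires $\vec D\times\vec H\neq0$. The vacua of Eq.~(\ref{twoinv}) have $\vec D\parallel\vec H$ and $\hat V_P=-1$, and they fall outside the four classes described there.

\subsection{Time evolution and causality}

The function $G$ of Sec.~\ref{sec:coercive} is a Lyapunov functional. Consider the exponential model, or the rational model with $\eta>9\lambda/8$. Take any periodic weak solution of Eq.~(\ref{maxwell}) whose total energy does not exceed its initial value. Since $\avg{B_z}$ is conserved, $\avg G$ does not exceed its initial value either. Also $G\le c'|X-X_0|^2$ on bounded sets, because $G$ is smooth and has its minimum, zero, at $X_0$. For bounded initial data it follows that
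\begin{equation}
\avg{|X(t)-X_0|^2}\le\frac{c'}{c}\,\avg{|X(0)-X_0|^2}
\label{Lyap}
\end{equation}
for as long as the solution exists, with $c'$ depending only on the bound on the data. In particular, no such solution that starts at the vacuum can leave it.

Equation~(\ref{Lyap}) is conditional, and we do not assert that solutions exist for given perturbed data. Every vacuum with $\vec H\neq0$ lies on a surface where the constitutive map loses rank \cite{EL}. Near such surfaces the evolution can be singular or superluminal \cite{EPdeg}, and the magnetic vacua fail the causality conditions of Ref.~\cite{SPL}, as noted in Ref.~\cite{EP}. Energetic stability does not remove these difficulties.

\section{Conclusions}
\label{sec:Concl}

We have obtained a necessary and sufficient condition, Eq.~(\ref{criterion}), for a Lorentz-violating vacuum of any Pleba\'nski theory to minimize the energy at fixed flux. It is strictly stronger than boundedness together with Hessian positivity, and strictly weaker than being an absolute minimum of the energy density. For single-invariant theories it reduces to Eq.~(\ref{oneD}). It is met by some magnetic vacuum whenever the magnetic response turns over and recovers, provided the weak-field and electric states satisfy Eq.~(\ref{E}).

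The criterion separates three models that the Hessian test treats alike. The rational and exponential vacua are stable against perturbations of every amplitude. The logarithmic vacuum is stable only for $\lambda\ge\lambda_c$, because below that value its flux can be moved into thin layers of lower energy. We have also shown that the obstruction to vacua with $\vec H=0$ is general, while the restriction to magnetic field strengths disappears once the second invariant is included.

The main remaining problem is dynamical. It would be useful to know whether higher-derivative terms can give these vacua a well-posed evolution while preserving a bound such as Eq.~(\ref{PET}). Such terms would also give domain walls a tension, and could make the logarithmic vacua with $8<\lambda<\lambda_c$ metastable.

\end{document}
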